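\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\cind}{cind}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\SSOT}{SSOT}
\DeclareMathOperator{\GSSOT}{GSSOT}
\DeclareMathOperator{\energy}{energy}
\DeclareMathOperator{\vac}{vac}
\DeclareMathOperator{\Par}{Par}
\newcommand{\oD}{\overline{D}}
\newcommand{\oH}{\overline{H}}
\newcommand{\cB}{\mathcal{B}}

\title[A difference equation for Lusztig $q$-weight multiplicities]{A difference equation for Lusztig $q$-weight multiplicities and Kirillov-Reshetikhin crystals}
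\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kim and Lee expressed the Lusztig $q$-weight multiplicities of type $C$, and their $q,t$-analogues for spin weights of type $B$, through the energy function on column Kirillov-Reshetikhin crystals. We give a short, elementary proof of both formulas. The generating functions of the two sides satisfy the same $q$-difference equation, which determines them from their leading coefficients. For the weight multiplicities the equation comes from a residue computation, and for the crystals it comes from a cancellation along strings.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Kostka-Foulkes polynomials} count semistandard Young tableaux by charge \cite{LS}, and Nakayashiki and Yamada identified charge with the energy function on Kirillov-Reshetikhin (KR) crystals of affine type $A$ \cite{NY}. Their counterparts for a simple Lie algebra $\mathfrak g$ are the \emph{Lusztig $q$-weight multiplicities} \cite{Lus}
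\begin{equation}\label{eq:KL}
\KL^{\mathfrak g}_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^w\,[e^{w(\lambda+\rho)-(\mu+\rho)}]\prod_{\alpha\in R^+}\frac{1}{1-qe^{\alpha}}.
\end{equation}
Here $W$ is the Weyl group, $R^+$ is the set of positive roots, $\rho$ is their half sum, and square brackets extract a coefficient. In type $B_n$, writing $t$ for $q$ in the factors of the short roots defines $\KL^{B_n}_{\lambda,\mu}(q,t)$.

Beyond type $A$, energy formulas were first found for stable limits; see \cite{LOS}. Choi, Kim and Lee \cite{CKL} then obtained one for every $\KL^{C_n}_{\lambda,\mu}(q)$, and one for every $\KL^{B_n}_{\lambda,\mu}(q,t)$ with spin weights. Their proof realizes a Morris type recurrence by a jeu de taquin on oscillating tableaux. It follows the energy through this process using the splitting map and a case-by-case description of combinatorial $R$-matrices.

A second approach is due to Gerber, Ion, Lecouvey and Lenart \cite{GILL}, who equate $q$-weight multiplicities of all classical types with energy sums in finite rank. They specialize Mimachi's dual Cauchy formula for Koornwinder polynomials \cite{Mim}, and use the theorems that identify specialized Macdonald polynomials with affine Demazure characters and these with energy sums \cite{Ion,ST}. As they explain, this recovers part of the formulas of \cite{CKL}, with a single parameter in type $B$.

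In this paper we prove both formulas of \cite{CKL} in full (Theorems \ref{thm:C} and \ref{thm:B}) by one induction. Each side is recorded in a symmetric Laurent polynomial, and we check that both polynomials satisfy one $q$-difference equation. A solution is determined by its leading coefficient in one variable, and the leading coefficients are the two sides of a smaller instance of the formula.

Apart from the definition and basic properties of the crystals, the only result we quote is the classical dual Cauchy identity for symplectic characters. We never compute an $R$-matrix, and we use no Morris recurrence, splitting map, Macdonald or Koornwinder polynomial, or Demazure module. The level-restricted multiplicities of \cite[Section 5]{CKL} are a separate subject and are not treated here.

Several ideas come from earlier work. Comparing the two sides through a dual Cauchy kernel is the strategy of \cite{GILL}. Our difference operator is a degenerate form of Koornwinder's operator \cite{Koo,Nou}, and Lemma \ref{lem:kernel} is a degenerate form of the kernel identity behind \cite{Mim}. Lemma \ref{lem:cancel} is the usual involution on crystal paths, as in \cite{SS}, and the behavior of the energy along $0$-arrows is studied in \cite{HKOTT,ST}. Proposition \ref{prop:iota} is found in \cite[Appendix A.4]{CKL}, with a different proof. We prove all of these statements in the form needed. The step that appears to be new is the direct verification of the difference equation on the crystal.

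\subsection{Organization}
Section \ref{sec:prel} fixes notation for characters and crystals. Section \ref{sec:objects} translates oscillating tableaux into highest weight elements. The two theorems are stated and proved in Section \ref{sec:main}, and Section \ref{sec:remarks} raises two questions. Appendix \ref{sec:app} contains the two computations with the energy function that Section \ref{sec:main} requires.

\section{Preliminaries}\label{sec:prel}
\subsection{Partitions and symplectic characters}
Let $\Par_n$ be the set of partitions with at most $n$ parts, padded with zeros, and let $\lambda^t$ be the conjugate of $\lambda$. For $\lambda\in\Par_n$ put
\[
\oc(\lambda,g)=(g-\lambda_n,\dots,g-\lambda_1),\qquad \overline{\oc}(\lambda,g)=(g-\lambda_1,\dots,g-\lambda_n),\qquad \lambda^\sharp=\lambda+(\tfrac12,\dots,\tfrac12).
\]
When $\lambda_1\le g$ we also put $\tilde\lambda=\oc(\lambda,g)^t\in\Par_g$.

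From now on $W$, $R^+$ and $\rho$ are of type $C$, with rank equal to the number of variables at hand. For a Laurent polynomial $f$ in $x=(x_1,\dots,x_n)$ and for $\beta\in\mathbb Z^n$, set
\[
\Delta=\prod_{\alpha\in R^+}(1-x^{-\alpha}),\qquad
\pi_x f=\sum_{w\in W}w\Big(\frac f\Delta\Big)=\frac{\sum_{w\in W}(-1)^w w(x^\rho f)}{x^\rho\Delta},\qquad \chi_\beta(x)=\pi_x(x^\beta).
\]
The operator $\pi_x$ fixes $W$-invariants, and $\chi_{s_i\beta-\alpha_i}=-\chi_\beta$. The $\chi_\lambda$ with $\lambda\in\Par_n$ are the irreducible symplectic characters. If $f$ is invariant under signed permutations of $x_2,\dots,x_n$, then summing over these first gives
\begin{equation}\label{eq:pi}
\pi_x f=\sum_{\xi}f(\xi;\hat x)\prod_{\xi'\ne\xi}\frac1{1-\xi'/\xi}.
\end{equation}
Here $\xi$ and $\xi'$ run over the $2n$ monomials $x_i^{\pm1}$, and $\hat x$ lists the variables not occurring in $\xi$. For a second set of variables $y=(y_1,\dots,y_g)$, the dual Cauchy identity (see \cite{BG}) reads
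\begin{equation}\label{eq:cauchy}
\Psi:=\prod_{i=1}^n\prod_{j=1}^g(x_i+x_i^{-1}+y_j+y_j^{-1})=\sum_{\lambda\subseteq(g^n)}\chi_\lambda(x)\chi_{\tilde\lambda}(y).
\end{equation}
It is the Laplace expansion of the Weyl denominator of $C_{n+g}$ in the variables $(x,-y)$.

\subsection{Crystals}
We use the tensor convention of \cite{CKL}. Thus $f_i(u\otimes v)=u\otimes f_iv$ if $\varphi_i(v)>\epsilon_i(u)$, and $f_i(u\otimes v)=f_iu\otimes v$ otherwise, so that
\begin{equation}\label{eq:eps}
\epsilon_i(u\otimes v)=\epsilon_i(v)+\max\big(0,\epsilon_i(u)-\varphi_i(v)\big).
\end{equation}
The \emph{head} of an $i$-string is its element with $\epsilon_i=0$, and its \emph{tail} is the set of all its other elements. The first coordinate of the weight is denoted by $\wt_1$.

Words in the alphabet $1\prec\dots\prec N\prec0\prec\overline N\prec\dots\prec\bar1$ form a $B_N$-crystal, where $a_1\cdots a_k$ stands for $a_k\otimes\dots\otimes a_1$. To apply $f_i$ with $i<N$, mark the letters $i,\overline{i+1}$ by $+$ and the letters $i+1,\bar i$ by $-$, and cancel pairs $+-$ repeatedly. Then change the letter at the leftmost surviving $+$ by $i\mapsto i+1$ or $\overline{i+1}\mapsto\bar i$. On a single letter, $f_N$ acts by $N\mapsto0\mapsto\overline N$.

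For $g<N$, call a word \emph{$g$-bounded} if its letters lie in $\{1,\dots,g,\bar g,\dots,\bar1\}$. These words form a $C_g$-crystal with operators $\tilde f_i=f_i$ for $i<g$ and
\begin{equation}\label{eq:fg}
\tilde f_g=f_gf_{g+1}\cdots f_{N-1}f_N^2f_{N-1}\cdots f_{g+1}f_g .
\end{equation}
Indeed, this composition carries the leftmost surviving $g$ step by step to $\bar g$, and its two factors $f_g$ meet the same sequence of signs. A $g$-bounded word is highest weight for $B_N$ exactly when it is so for $C_g$, that is, when the weight of each prefix is a partition. We write $\HW(\cB)$ for the set of such elements in $\cB$.

\begin{lem}\label{lem:cancel}
Let $\cB$ be a finite disjoint union of components of the $C_g$-crystal of words. If a function $G$ on $\cB$ is constant on the tail of every string, then
\[
\pi_y\sum_{b\in\cB}G(b)y^{\wt(b)}=\sum_{b\in\HW(\cB)}G(b)\chi_{\wt(b)}(y).
\]
\end{lem}
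\begin{proof}
For $b\notin\HW(\cB)$, take the shortest prefix whose weight is not a partition. Its last letter is marked $-$ for a unique index $i=i(b)$, and it is the leftmost surviving $-$. Moving within the tail of the $i$-string of $b$ changes only later letters, so $i(b)$ is constant on that tail. Hence $\cB\setminus\HW(\cB)$ is a disjoint union of tails. The weights in the tail of an $i$-string are permuted by $\beta\mapsto s_i\beta-\alpha_i$, so each tail contributes zero.
\end{proof}

\subsection{KR crystals}\label{sub:KR}
We treat two cases, named after the weight multiplicities they will compute. In \emph{case $C$} the affine type is $B_N^{(1)}$, and in \emph{case $B$} it is $D_{N+1}^{(2)}$. In both cases the classical type is $B_N$, the operator $e_0$ lowers $\wt_1$ by one, and $e_1$ raises it by one. We recall the crystals $B^{r,1}$ for $0\le r\le N-3$ from \cite{KN,JMO,Sch,FOS}.

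The words in the component $B(\omega_k)$ of $12\cdots k$ are the \emph{columns} of length $k$. No column contains both $1$ and $\bar1$. A $g$-bounded word is a column exactly when it is strictly increasing and, for each $i$, at most $i$ of its letters lie in $\{1,\dots,i,\bar i,\dots,\bar1\}$. The crystal $B^{r,1}$ consists of the columns of length $k\le r$, with $k\equiv r\pmod 2$ in case $C$. For such a column $v$ one sets $\oD(v)=(r-k)/2$ in case $C$, and $\oD(v)=\vac(v)=r-k$ in case $B$.

Let $J=\{2,\dots,N\}$. The $J$-highest weight elements of $B^{r,1}$ are those of the words
\begin{equation}\label{eq:list}
v_h^+=1\,2\cdots(h+1),\quad v_h^-=2\cdots(h+1)\,\bar1,\quad v_h^0=2\cdots(h+1),\quad v_h^*=2\cdots(h+2)\,\overline{h+2}\qquad(h\ge0)
\end{equation}
whose length is allowed. The $0$-arrows are as follows.
\begin{itemize}
\item In case $C$, $e_0=\sigma e_1\sigma$. The involution $\sigma$ commutes with $e_i,f_i$ for $i\in J$. It fixes $v_r^0$, and for $h<r$ it exchanges $v_h^+\leftrightarrow v_h^-$ and $v_h^0\leftrightarrow v_h^*$. On tensor products $\sigma$ acts factorwise; it negates $\wt_1$ and preserves the other coordinates of the weight.
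\item In case $B$, $e_0$ and $f_0$ commute with $e_i,f_i$ for $i\in J$. For $h<r$ the operator $f_0$ acts by $v_h^-\mapsto v_h^0\mapsto v_h^+$, and no other $0$-arrow meets the list \eqref{eq:list}. Here $\varphi_0-\epsilon_0=-2\wt_1$.\footnote{The weights would also allow $v_h^*$ in place of $v_h^0$. However, the $J$-component of $v_h^*$ contains $2\cdots(h+2)\,\bar2$. This is the midpoint of a $1$-string in an adjoint crystal for the nodes $\{0,1\}$, so it has no $0$-arrows.}
\end{itemize}

The crystal $B^{r,1}\otimes B^{s,1}$ is connected. It has a unique isomorphism $R$ to $B^{s,1}\otimes B^{r,1}$, the \emph{combinatorial $R$-matrix}, and it carries a \emph{local energy function} $\oH$ \cite{Kas,HKOTT}. The function $\oH$ is constant on classical components and vanishes at $1\cdots r\otimes1\cdots s$. Moreover, $\oH(e_0b)-\oH(b)$ equals $1$ if $e_0$ acts on the left factor of both $b$ and $R(b)$ (case LL), equals $-1$ if it acts on the right factor of both (case RR), and equals $0$ otherwise.

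For $\mathbf r=(r_1,\dots,r_n)$, let $b=b_n\otimes\dots\otimes b_1$ be an element of $B^t_{\mathbf r}=B^{r_n,1}\otimes\dots\otimes B^{r_1,1}$. Its word is $b_1b_2\cdots b_n$. For $i\le j$, let $b_j^{(i)}\in B^{r_j,1}$ be what the $j$-th factor becomes when $R$-matrices move it to position $i$. The \emph{energy} of $b$ is
\begin{equation}\label{eq:energy}
\oD(b)=\sum_{i<j}\oH\big(b_j^{(i+1)}\otimes b_i\big)+\sum_j\oD\big(b_j^{(1)}\big).
\end{equation}
In case $B$ put $\vac(b)=\sum_j\vac(b_j)$ and $\energy_{q,t}(b)=q^{(\oD(b)-\vac(b))/2}\,t^{\vac(b)}$.

The column $b_j^{(1)}$ is the rightmost factor of the image of $b$ under a crystal isomorphism. So \eqref{eq:eps} gives the following.

\begin{lem}\label{lem:right}
For $0\le i\le N$ we have $\epsilon_i(b_j^{(1)})\le\epsilon_i(b)$. If $f_ib\ne0$, then either $(f_ib)_j^{(1)}=b_j^{(1)}$, or else $(f_ib)_j^{(1)}=f_i(b_j^{(1)})$ and $\epsilon_i(b_j^{(1)})=\epsilon_i(b)$.
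\end{lem}

\section{Oscillating tableaux and bounded elements of KR crystals}\label{sec:objects}
Throughout this section $0\le r_i\le g\le N-3$. We write $\cB_g(\mathbf r)$ for the set of elements of $B^t_{\mathbf r}$ whose word is $g$-bounded. The following objects are those of \cite[Section 3]{CKL}.

\begin{definition}
An element of $\SSOT_g(\kappa,\mathbf r)$ is a sequence of partitions
\[
T:\quad\emptyset=\kappa^0\subseteq\nu^1\supseteq\kappa^1\subseteq\dots\subseteq\nu^n\supseteq\kappa^n=\kappa,
\]
each with at most $g$ columns, in which $\nu^i/\kappa^{i-1}$ and $\nu^i/\kappa^i$ are horizontal strips of total size $r_i$. Allowing the total size to be $r_i$ or $r_i-1$ defines $\GSSOT_{g+\frac12}(\kappa,\mathbf r)$.
\end{definition}

Let $\cind(T_i)$ be the strictly increasing word containing $a$ when $\nu^i/\kappa^{i-1}$ meets column $a$, and containing $\bar a$ when $\nu^i/\kappa^i$ does.

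We encode a strictly increasing $g$-bounded word $v$ by $g$ symbols. In position $i$ write the bracket $[$ if neither $i$ nor $\bar i$ occurs in $v$, the bracket $]$ if both occur, and otherwise the letter that occurs. Match the brackets in the usual way. Then $v$ is a column exactly when every $]$ is matched. Let $\red(v)$ be the column obtained by reversing all unmatched $]$, that is, by deleting the corresponding pairs $i,\bar i$. (The procedure in \cite{CKL} deletes these pairs one at a time, from right to left.) Finally, set
\[
\phi_c(T)=\red(\cind(T_n))\otimes\dots\otimes\red(\cind(T_1)).
\]

\begin{lem}\label{lem:phi}
The map $\phi_c$ is a bijection from $\SSOT_g(\kappa,\mathbf r)$ in case $C$, and from $\GSSOT_{g+\frac12}(\kappa,\mathbf r)$ in case $B$, onto the set of elements of weight $\kappa^t$ in $\HW(\cB_g(\mathbf r))$.
\end{lem}
\begin{proof}
Reading a strictly increasing word first raises some coordinates of the weight, in increasing order, and then lowers some, in decreasing order. Starting from a partition, every step gives a partition exactly when both stages end in partitions. So $\cind$ identifies the tableaux with the highest weight tensors of weight $\kappa^t$ whose factors are strictly increasing $g$-bounded words of the prescribed lengths.

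It remains to see that, for $r\le g$, the map $\red$ is a $C_g$-crystal isomorphism from such words of length $r$ onto the $g$-bounded columns of length $k\le r$ with $k\equiv r\pmod2$. A column of length $k$ has $g-k$ unmatched $[$, and its unique preimage arises by reversing the first $(r-k)/2$ of them. For $i<g$, the operator $\tilde f_i$ acts on positions $i,i+1$ by
\[
i\;\bullet\ \mapsto\ \bullet\;(i+1),\qquad \bullet\;\overline{i+1}\ \mapsto\ \bar i\;\bullet,\qquad i\;\overline{i+1}\ \mapsto\ [\;]\ \mapsto\ \bar i\;(i+1),
\]
where $\bullet$ is either bracket, and it kills all other words. The operator $\tilde f_g$ acts by $g\mapsto\bar g$ in position $g$. These rules commute with reversing the unmatched $]$.
\end{proof}

\begin{lem}\label{lem:stable}
The set $\cB_g(\mathbf r)$ is a $C_g$-crystal. It is stable under $\sigma$ in case $C$, and it is a union of $0$-strings in case $B$.
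\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:fg}. For the second it suffices to consider one factor $B^{r,1}$. Its $g$-bounded elements are those obtained by $\tilde f_2,\dots,\tilde f_g$ from the $g$-bounded words in \eqref{eq:list}. By \eqref{eq:fg}, these operators commute with $\sigma$ in case $C$ and with $e_0,f_0$ in case $B$. Since $r\le g$, the only word of $B^{r,1}$ in \eqref{eq:list} that can fail to be $g$-bounded is $v_r^0$. This word is fixed by $\sigma$ in case $C$ and has no $0$-arrows in case $B$.
\end{proof}

\section{Lusztig $q$-weight multiplicities}\label{sec:main}
We now prove \cite[Theorems 4.1 and 4.6]{CKL}. There the rank $N$ is taken sufficiently large; any $N\ge g+3$ will do.

\begin{thm}\label{thm:C}
Let $\lambda,\mu\in\Par_n$ and let $g\ge\lambda_1$ be a positive integer. With the energy of type $B_N^{(1)}$,
\[
\KL^{C_n}_{\lambda,\mu}(q)=\sum_{T\in\SSOT_g(\oc(\lambda,g),\overline{\oc}(\mu,g))}q^{\oD(\phi_c(T))}.
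\]
\end{thm}

\begin{thm}\label{thm:B}
Under the same hypotheses, with the energy of type $D_{N+1}^{(2)}$,
\[
\KL^{B_n}_{\lambda^\sharp,\mu^\sharp}(q,t)=\sum_{T\in\GSSOT_{g+\frac12}(\oc(\lambda,g),\overline{\oc}(\mu,g))}\energy_{q,t}(\phi_c(T)).
\]
\end{thm}

If $\mu_1>g$, then there are no tableaux, and every term of \eqref{eq:KL} vanishes because its exponent has negative first coordinate. So assume $\mu_1\le g$. Write $K_{\lambda,\mu}$ for the left-hand side of either theorem. Let $E(b)$ be $q^{\oD(b)}$ in case $C$ and $\energy_{q,t}(b)$ in case $B$. With $\cB=\cB_g(\overline{\oc}(\mu,g))$, define
\[
F_{\mu,g}=\sum_{\lambda\subseteq(g^n)}K_{\lambda,\mu}\,\chi_{\tilde\lambda}(y),\qquad X_{\mu,g}=\sum_{b\in\cB}E(b)\,y^{\wt(b)}.
\]
We allow $n=0$ and $g=0$, and we keep $N-g\ge3$ fixed as $g$ varies. By \eqref{eq:fg}, $E$ is constant on $C_g$-components. Hence $X_{\mu,g}$ is $W$-invariant, and Lemma \ref{lem:cancel} gives
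\begin{equation}\label{eq:Xhw}
X_{\mu,g}=\sum_{b\in\HW(\cB)}E(b)\,\chi_{\wt(b)}(y).
\end{equation}
By Lemma \ref{lem:phi}, both theorems therefore follow from the identity $F_{\mu,g}=X_{\mu,g}$.

Let $c(s)=1-q/s^2$ in case $C$ and $c(s)=1-t/s$ in case $B$. Define an operator $\tau$ in the variable $y_1$ by
\[
\tau f=f+\gamma(y_1)\big(f|_{y_1\mapsto q/y_1}-f\big),\qquad
\gamma(s)=\frac{c(-s)}{1-q/s^2}=\begin{cases}1&\text{in case $C$},\\[2pt] \dfrac{s+t}{s-q/s}&\text{in case $B$}.\end{cases}
\]
It preserves Laurent polynomials. Note that $\gamma(\infty)=1$ and that $\gamma$ is regular at $0$.

\begin{proposition}\label{prop:main}
Let $n\ge1$ and $\mu'=(\mu_2,\dots,\mu_n)$. Both $P=F$ and $P=X$ satisfy the following.
\begin{enumerate}
\item If $\mu_1=g$, then $P_{\mu,g}=P_{\mu',g}$.
\item If $\mu_1<g$, then $P_{\mu,g}$ has degree at most $n$ in $y_1$, and $[y_1^n]P_{\mu,g}=P_{\mu,g-1}(y_2,\dots,y_g)$.
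\item If $\mu_1<g$, then $\pi_y\tau P_{\mu,g}=q^{-n}P_{\mu,g}$.
\end{enumerate}
\end{proposition}

We prove this for $F$ in Section \ref{sub:F} and for $X$ in Section \ref{sub:X}. The theorems follow from it at once.

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:B}]
We show $F_{\mu,g}=X_{\mu,g}$ by induction on $n+g$. For $n=0$ both equal $1$, and for $\mu_1=g$ we apply (1). Let $\mu_1<g$, and suppose that $Z=F_{\mu,g}-X_{\mu,g}$ is nonzero. By (2) and induction, its degree $d$ in $y_1$ is less than $n$. By $W$-invariance, all exponents of $y_1$ in $Z$ lie in $[-d,d]$.

Expand $\pi_y\tau Z$ by \eqref{eq:pi} and let $y_1\to\infty$. The term $\xi=y_1$ is asymptotic to $q^{-d}y_1^d\,[y_1^d]Z$. Every other term is $o(y_1^d)$, because it contains the factor $(1-y_1/\xi)^{-1}$. On the other hand, $\pi_y\tau Z=q^{-n}Z$ by (3). This forces $d=n$, a contradiction.
\end{proof}

\subsection{The difference equation for weight multiplicities}\label{sub:F}
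For a root $\alpha$ of $C_n$, put $m_\alpha=1-qx^{-\alpha}$ if $\alpha$ is short, and $m_\alpha=c(x^{\alpha/2})$ if $\alpha$ is long. Let $M=\prod_{\alpha\in R^+}m_\alpha$, and let $M_1$ be the product of those factors of $M$ that involve $x_1$. Inverses of the $m_\alpha$ are expanded as power series in $q$ and $t$. Define
\[
L_\mu(f)=[x^\mu]\,\frac{f\Delta}{M}.
\]
Since $\lambda^\sharp+\rho^{B_n}=\lambda+\rho^{C_n}$, the definition \eqref{eq:KL} says in both cases that $K_{\lambda,\mu}=L_\mu(\chi_\lambda)$. So \eqref{eq:cauchy} gives
\[
F_{\mu,g}=L_\mu(\Psi).
\]

Property (2) follows by taking the coefficient of $y_1^n$ in $\Psi$. Let $\Psi'$ be the product of the factors of $\Psi$ not involving $x_1$. Then $\Psi=x_1^g\Psi'+(\text{lower powers of }x_1)$, and $\Delta/M$ contains no positive power of $x_1$. Extracting the coefficient of $x_1^g$ therefore discards all factors involving $x_1$, which proves (1). Property (3) results from applying $L_\mu$ to the first lemma below and using the second.

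\begin{lem}\label{lem:kernel}
For $n,g\ge1$ we have $q^{-n}\Psi=\pi_y\tau\Psi+q^{-n}(1-q)\,\pi_x\big(x_1^gM_1\Psi'\big)$.
\end{lem}
\begin{proof}
Let $\xi,\xi'$ run over the $x_i^{\pm1}$ and let $\eta$ run over the $y_j^{\pm1}$. Put $\psi(s)=s^n\prod_\xi(1+\xi/s)$, so that $\psi(1/s)=\psi(s)$ and $\Psi=\prod_j\psi(y_j)$. Consider the rational differential
\[
\frac{(\tau\psi)(s)}{\psi(s)}\prod_\eta\frac1{1-\eta/s}\,\frac{ds}s,\qquad\text{where}\quad
\frac{(\tau\psi)(s)}{\psi(s)}=1+\gamma(s)\Big(q^{-n}\prod_\xi\frac{1+q\xi/s}{1+\xi/s}-1\Big).
\]
It is regular at $s=0$, and $\tau\psi$ is a Laurent polynomial. So its finite poles are the points $\eta$ and $-\xi$. Its behavior at infinity shows that their residues add up to $q^{-n}$.

Multiply this equality by $\Psi$. By \eqref{eq:pi}, the poles $\eta$ contribute $\pi_y\tau\Psi$. The pole $-x_1$ contributes
\[
q^{-n}\,\frac{\gamma(-x_1)\prod_{\xi'}(1-q\xi'/x_1)}{\prod_{\xi'\ne x_1}(1-\xi'/x_1)}\cdot\frac{\Psi}{\prod_\eta(1+\eta/x_1)}
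=q^{-n}\,\frac{(1-q)M_1}{\prod_{\xi'\ne x_1}(1-\xi'/x_1)}\cdot x_1^g\Psi'.
\]
By symmetry and \eqref{eq:pi}, the poles $-\xi$ together give the last term of the lemma.
\end{proof}

\begin{lem}\label{lem:vanish}
If $\mu_1<g$, then $L_\mu\big(\pi_x(x_1^gM_1\Psi')\big)=0$.
\end{lem}
\begin{proof}
Put $f=x_1^gM_1\Psi'$. Constant terms are $W$-invariant, so
\[
L_\mu(\pi_xf)=\sum_{w\in W}(-1)^w[x^0]\,\frac{f\,x^{\rho-w\rho-w\mu}}{w(M)}
=\sum_{w\in W}(-1)^w[x^0]\;\frac fM\,x^{-w\mu}\prod_{\alpha\in R^+\cap\,-wR^+}\frac{x^\alpha m_\alpha}{m_{-\alpha}}.
\]
The last product contains no negative power of $x_1$. The quotient $f/M$ is $x_1^g$ times a series free of $x_1$, and the exponent of $x_1$ in $x^{-w\mu}$ is at least $-\mu_1>-g$. So every constant term vanishes.
\end{proof}

\subsection{The difference equation for the energy}\label{sub:X}
If $\mu_1=g$, the rightmost tensor factor is the trivial crystal $B^{0,1}$. It contributes nothing to \eqref{eq:energy}, which proves (1).

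For a column $v$, form $\iota(v)$ by shifting its letters ($i\mapsto i+1$, $\bar i\mapsto\overline{i+1}$, $0\mapsto0$) and putting $1$ in front. Then $\iota f_i=f_{i+1}\iota$ for $i\ge1$, and $\iota(1\cdots h)=v_h^+$. So $\iota$ maps $B^{r,1}$ of rank $N-1$ bijectively onto the elements with $\wt_1=1$ in $B^{r+1,1}$ of rank $N$. We let $\iota$ act factorwise on tensor products. On $\cB$ we have $\wt_1\le n$, with equality exactly on the image of $\cB_{g-1}(\overline{\oc}(\mu,g-1))$. Thus (2) is a consequence of the next statement, proved in Appendix \ref{sub:iota}.

\begin{proposition}\label{prop:iota}
We have $E(\iota(b))=E(b)$.
\end{proposition}

For (3), define a statistic $\theta$ on $B^{r,1}$, constant on $J$-components, by
\[
\begin{array}{c|ccc}
\theta& v_h^+,\ v_h^0\ \ (h<r)&\ v_r^0\ & v_h^-,\ v_h^*\\\hline
\text{case }C&1&0&-1\\
\text{case }B&1&0&0
\end{array}
\]
and extend it to tensor products by $\theta(b)=\sum_j\theta(b_j^{(1)})$. It records the effect of $\tau$, as we show in Appendix \ref{sub:tau}.

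\begin{proposition}\label{prop:tau}
We have $\displaystyle\tau X_{\mu,g}=\sum_{b\in\cB}q^{-\theta(b)}E(b)\,y^{\wt(b)}$.
\end{proposition}

Unlike $E$, the statistic $\theta$ is not constant on components. It does have the weaker property that Lemma \ref{lem:cancel} requires.

\begin{lem}\label{lem:theta}
The statistic $\theta$ is constant on the tail of every $C_g$-string in $\cB$. If $\mu_1<g$, then $\theta=n$ on $\HW(\cB)$.
\end{lem}
\begin{proof}
Let $b$ be any tensor product of columns, and suppose $f_ib\ne0$ with $i\ge1$. We claim that $\theta(f_ib)=\theta(b)$, unless $i=1$ and $\epsilon_1(b)=0$. By Lemma \ref{lem:right} it suffices to check this for one column $v$, and only $i=1$ needs an argument.

If $\epsilon_1(v)$ and $\varphi_1(v)$ are both positive, then $v$ contains $2$ and $\bar2$, and neither $1$ nor $\bar1$. The $J$-component of $v_h^0$ consists of shifted columns, and these never contain both $2$ and $\bar2$. So $v$ lies in the $J$-component of some $v_h^*$. The column $f_1v$ contains $\bar1$, so it lies in the $J$-component of some $v_{h'}^-$. The table gives $\theta(f_1v)=\theta(v)$, which proves the claim. The first assertion follows, since the two factors $f_g$ in \eqref{eq:fg} are applied to elements with the same $\epsilon_g$.

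If $b\in\HW(\cB)$, then each $b_j^{(1)}$ is classically highest weight by Lemma \ref{lem:right}. It is therefore some $v_h^+$ or the empty column $v_0^0$, in a crystal $B^{r,1}$ with $r=g-\mu_j>0$. Hence $\theta(b_j^{(1)})=1$.
\end{proof}

Now Proposition \ref{prop:tau}, Lemmas \ref{lem:cancel} and \ref{lem:theta}, and \eqref{eq:Xhw} give
\[
\pi_y\tau X_{\mu,g}=\sum_{b\in\HW(\cB)}q^{-n}E(b)\,\chi_{\wt(b)}(y)=q^{-n}X_{\mu,g}.
\]
This is (3), and the proof of Proposition \ref{prop:main} is complete.

\begin{example}
In case $C$, take $\mu=(0,0)$ and $g=1$. Then $\cB$ consists of one string with three elements and one isolated element:
\[
\begin{array}{c|ccc|c}
b&1\otimes1&1\otimes\bar1&\bar1\otimes\bar1&\bar1\otimes1\\\hline
\wt&2&0&-2&0\\
\oD&0&0&0&2\\
\theta&2&-2&-2&2
\end{array}
\]
So $X_{\mu,1}=\chi_2+q^2$ and $\tau X_{\mu,1}=q^{-2}y_1^2+q^2(1+y_1^{-2})+1$. The middle term comes from the tail and is killed by $\pi_y$. What remains is $q^{-2}\chi_2+1=q^{-2}X_{\mu,1}$. The coefficient $q^2$ of $\chi_0$ in $X_{\mu,1}$ is $\KL^{C_2}_{(1,1),(0,0)}(q)$.
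\end{example}

\section{Concluding remarks}\label{sec:remarks}
The proof suggests two questions.
\begin{itemize}
\item Section \ref{sub:F} applies without change to $c(s)=(1-a/s)(1-a'/s)$ with independent parameters $a,a'$. Cases $C$ and $B$ are $(a,a')=(q^{1/2},-q^{1/2})$ and $(t,0)$. Can the other dualities of \cite{GILL} be obtained from a suitable statistic $\theta$?
\item The cancellation in Lemma \ref{lem:cancel} is combinatorial, while Lemma \ref{lem:kernel} is not. Is there a proof of the difference equation for $F_{\mu,g}$ by an involution on Kostant partitions?
\end{itemize}

\appendix
\section{Combinatorial $R$-matrix and the energy function}\label{sec:app}
We prove Propositions \ref{prop:iota} and \ref{prop:tau} from the definitions in Section \ref{sub:KR}.

\subsection{The local energy}
In case $C$ the map $\sigma R\sigma$ is a crystal isomorphism, so $R$ commutes with $\sigma$ by uniqueness. In both cases, if $R(u\otimes v)=v'\otimes u'$, put $\delta(u\otimes v)=\wt_1(u)-\wt_1(u')$.

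\begin{lem}\label{lem:local}
The function $\oH+\delta$ is constant on $0$-strings. In case $C$ it equals $\oH\circ\sigma$.
\end{lem}
\begin{proof}
The operator $e_0$ changes $\delta$ by $-1$ in case LL, by $1$ in case RR, and by $0$ otherwise. This gives the first claim. Similarly, $e_1$ changes $\delta$ by $1$, $-1$ or $0$ according to its own cases LL, RR or neither, and the $e_i$ with $i\in J$ preserve $\delta$.

In case $C$, the map $\sigma$ interchanges $e_0$ and $e_1$. So $\oH+\delta$ and $\oH\circ\sigma$ change in the same way along every arrow, and by connectedness they differ by a constant. Since $\delta\circ\sigma=-\delta$, they have the same sum over the crystal, and the constant is zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iota}}\label{sub:iota}
On a single column, $\iota$ preserves $\oD$ and $\vac$. By \eqref{eq:energy}, it is enough to show $R\iota=\iota R$ and $\oH\iota=\oH$ on a product of two columns.

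Let $\jmath=f_1^{\max}\iota$, where $f_1^{\max}$ applies $f_1$ as often as possible. Every column $\iota(v)$ has $\epsilon_1=0$, so $\jmath$ is injective and also acts factorwise. On columns we have $\jmath f_i=f_{i+1}\jmath$ for $i\ge2$, and
\[
\jmath(v_h^+)=v_{h+1}^+,\qquad\jmath(v_h^-)=v_{h+1}^-,\qquad\jmath(v_h^0)=v_{h+1}^0,\qquad\jmath(v_h^*)=v_{h+1}^*.
\]
Hence $\jmath$ preserves $\wt_1$, commutes with $\sigma$ in case $C$, and commutes with $e_0,f_0$ in case $B$. The same then holds on tensor products.

The image of $\iota$ is the set where $\wt_1=2$, which $R$ preserves. So we may define $R'$ and $H'$ by $\iota R'=R\iota$ and $H'=\oH\iota$. Then $R'$ commutes with the classical operators, and $H'$ is constant on classical components. Applying $f_1^{\max}$, we also get
\[
\jmath R'=R\jmath,\qquad H'=\oH\jmath.
\]
The first identity shows that $R'$ commutes with $\sigma$ in case $C$, and with $e_0,f_0$ in case $B$. Thus $R'=R$ by uniqueness, and consequently $\delta\jmath=\delta$. The second identity and Lemma \ref{lem:local}, used in ranks $N$ and $N-1$, now show that $H'-\oH$ is $\sigma$-invariant in case $C$ and constant on $0$-strings in case $B$. By connectedness $H'-\oH$ is constant, and it vanishes at $1\cdots r\otimes1\cdots s$. \qed

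\subsection{Proof of Proposition \ref{prop:tau}}\label{sub:tau}
For fixed $j$, the sum of $\delta(b_j^{(i+1)}\otimes b_i)$ over $i<j$ telescopes to $\wt_1(b_j)-\wt_1(b_j^{(1)})$. So \eqref{eq:energy} gives
\begin{equation}\label{eq:tele}
\oD(b)+\wt_1(b)=\sum_{i<j}(\oH+\delta)\big(b_j^{(i+1)}\otimes b_i\big)+\sum_j(\oD+\wt_1)\big(b_j^{(1)}\big).
\end{equation}

\emph{Case $C$.} On a single column, the table for $\theta$ shows that $\oD+\wt_1=\oD\circ\sigma+\theta$. By Lemma \ref{lem:local}, equation \eqref{eq:tele} becomes
\[
\oD(b)+\wt_1(b)=\oD(\sigma b)+\theta(b).
\]
Hence the substitution $y_1\mapsto q/y_1$ turns $E(\sigma b)y^{\wt(\sigma b)}$ into $q^{-\theta(b)}E(b)y^{\wt(b)}$. Since $\sigma$ permutes $\cB$ by Lemma \ref{lem:stable}, summing over $b$ finishes this case.

\emph{Case $B$.} By Lemma \ref{lem:stable} we may treat one $0$-string $b,f_0b,\dots,f_0^{2m}b$ at a time. Here $\wt_1(f_0^kb)=k-m$, and the other coordinates of the weight are constant. We make three observations.
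\begin{itemize}
\item The function $\oD+\wt_1-2\theta$ is constant on the string. For a single column, its value on each of $v_h^-,v_h^0,v_h^+$ is $r-h-2$. In general, $f_0$ either fixes or acts by $f_0$ on each argument on the right of \eqref{eq:tele}, so Lemma \ref{lem:local} applies.
\item We have $\theta(b)=0$, and $\theta$ takes a constant value $a$ on the tail. This follows from Lemma \ref{lem:right}, because on a column $\theta$ is the indicator function of $\epsilon_0>0$.
\item The difference $\vac(f_0^kb)-\vac(b)$ is $0$ for even $k$ and $1$ for odd $k$. Indeed, $\varphi_0-\epsilon_0$ is always even, so by \eqref{eq:eps} the column of $f_0^kb$ on which $f_0$ acts has $\epsilon_0\equiv k\pmod 2$. That column loses a letter if $\epsilon_0=0$ and gains one if $\epsilon_0=1$.
\end{itemize}
It follows that $q^{-\theta}E$ equals $tq^{-l}E(b)$ at $f_0^{2l-1}b$ and $q^{-l}E(b)$ at $f_0^{2l}b$. Put
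\[
S=\sum_{l=1}^mq^{-l}y_1^{2l-1-m}=\frac{(q/y_1)^{-m}-y_1^{-m}}{y_1-q/y_1}.
\]
Up to a common factor free of $y_1$, the string contributes $y_1^{-m}+q^a(y_1+t)S$ to $X_{\mu,g}$, and it contributes $y_1^{-m}+(y_1+t)S$ to the right-hand side of the proposition. Since $S$ is invariant under $y_1\mapsto q/y_1$, the definition of $\tau$ gives
\[
\tau\big((y_1+t)S\big)=0,\qquad\tau(y_1^{-m})=y_1^{-m}+(y_1+t)S.
\]
So $\tau$ sends the first contribution to the second. \qed

\end{document}
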